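\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MCS}{\mathit{MCS}}
\newcommand{\MDAG}{\textsf{MDAG}}
\newcommand{\ID}{\mathit{ID}}
\newcommand{\nx}{\mathit{next}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\occ}{\mathit{occ}}

\title{A Short Proof of the Cubic DAG\\ for Maximal Common Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings of length $n$ over an alphabet of size $\sigma$ can have exponentially many \emph{Maximal Common Subsequences} (MCSs). Conte, Grossi, Punzi, and Uno showed that all of them fit in a deterministic DAG that takes $O(n^3\sigma)$ space, is built in $O(n^3\sigma\log n)$ time, and supports prefix search, rank, select, and enumeration in Constant Amortized Time (CAT). Their proof builds on an earlier characterization of the prefixes of MCSs.
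We give a short proof from first principles that needs no such characterization. One splicing observation yields both the transitions of the DAG and the cubic bound on its nodes. The proof also removes the factor $\log n$, and one more counting argument lowers both time and space to $O(n^3)$ for every alphabet.
\end{abstract}

\section{Introduction}

A Longest Common Subsequence is the classical summary of what two strings $X$ and $Y$ share, but it can miss shorter alignments altogether. A \emph{Maximal Common Subsequence} (MCS) is a common subsequence that is not contained in a longer one, and the set $\MCS(X,Y)$ of all of them accounts for everything the strings share. For example, $X=\texttt{ACGT}$ and $Y=\texttt{TACG}$ have $\MCS(X,Y)=\{\texttt{ACG},\texttt{T}\}$, and only the first of these is longest.

Although $\MCS(X,Y)$ can be exponentially large, Conte, Grossi, Punzi, and Uno~\cite{CGPU23} showed how to store and search it with a DAG of polynomial size, called \MDAG. We reprove their main theorem in full, with better bounds. Here $n=\max\{|X|,|Y|\}$, and $\sigma$ is the size of the alphabet $\Sigma$.
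\begin{itemize}
\item We build \MDAG{} in $O(n^3\sigma)$ time and space, and obtain the query times of~\cite{CGPU23} for prefix search, rank, select, and CAT enumeration (Theorem~\ref{thm:main}).
\item The only combinatorial tool is a two-line splicing lemma (Lemma~\ref{lem:splice}). It gives the transition rule (Lemma~\ref{lem:update}) and the size bound (Theorem~\ref{thm:order}). No result from the literature is assumed.
\item A refinement, which the rest of the proof does not need, brings time and space down to $O(n^3)$ (Proposition~\ref{prop:alphabet}).
\end{itemize}

The simplification comes from never asking whether a string can be completed to an MCS. We follow all \emph{tight} strings, those that are maximal in the shortest prefixes of $X$ and $Y$ containing them. Tightness can be tested without looking ahead, and the cubic bound holds for all tight strings. Dead ends can therefore be removed afterwards by one graph search. Section~\ref{sec:structure} introduces tight strings, Section~\ref{sec:dag} builds the DAG and bounds its size, and Section~\ref{sec:ops} implements the operations.

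\medskip
\noindent\textbf{Related work.}\quad
The closest work is~\cite{CGPU23}. We take from it the data structure, the identification of a node by two positions and two \emph{swings}, and the statement that swing pairs do not strictly dominate each other. Swings and their incremental computation go back to the enumeration algorithm of the same authors~\cite{CGPU22}. The proof in~\cite{CGPU23} imports from~\cite{CGPU22} the sets of candidate extensions, an algorithm computing them, a theorem characterizing the valid extensions of a prefix, and the swing update. It then bounds the size through a monotonicity lemma, its converse, and a backward induction along two paths. We need nothing about candidate or valid extensions, we prove the update directly, and we replace the induction by two splices.

Hirota and Sakai~\cite{HS23} gave a different DAG, of size $O(n^3)$, with a short proof based on Sakai's maximality test~\cite{Sakai18}. Its vertices record the rightmost embedding of the suffix still to be read, so it is not deterministic. For $X=\texttt{ACAG}$ and $Y=\texttt{AGC}$, the MCSs \texttt{AC} and \texttt{AG} reach different vertices already on the character \texttt{A}. As it stands, their graph therefore does not give the prefix search and the lexicographic rank and select of~\cite{CGPU23}. We do borrow from their paper the description of swings by endpoints of supersequences, the plan of building a larger graph and trimming it, and the row-or-column observation behind Proposition~\ref{prop:alphabet}.

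The later index McDag~\cite{BCGP24} is efficient in practice but comes without a worst-case guarantee; see~\cite{BCKKP25} for an overview. Following leftmost embeddings is the idea behind subsequence automata~\cite{BY91,CMT03}. Ranking by path counts is classical~\cite{Wilf77}, and Section~\ref{sec:ops} is essentially as in~\cite{CGPU23}.

\medskip
\noindent\textbf{Preliminaries.}\quad
[\textit{String notation}]
We write $P\sqsubseteq Q$ if $P$ is a subsequence of $Q$, and $P\sqsubset Q$ if also $P\ne Q$. A common suffix can be appended to, or cancelled from, both sides of either relation. The empty string is $\varepsilon$. After discarding unused characters and sorting the others, we may assume that they are the integers $1,\dots,\sigma$ with $\sigma\le 2n$. Let $\$$ be a new, smallest character, and let $\Sigma'=\Sigma\cup\{\$\}$. Positions start at $1$ and always refer to $X\$$ and $Y\$$, whose characters we denote by $X[i]$ and $Y[j]$. A string is \emph{common} if it is a subsequence of both $X\$$ and $Y\$$. We let $\nx_X(c,i)=\min\{k>i : X[k]=c\}$, and define $\nx_Y$ likewise, with $\min\emptyset=\infty$. For pairs of positions, $\le$ and $<$ mean that the inequality holds in both coordinates.

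[\textit{Cost model}]
We use the RAM conventions of~\cite{CGPU23}. Enumeration reports each string in compressed form, by its changes from the previous one; spelling it out costs its length in addition. A path counter takes one cell, and operations on it take unit time. (This is implicit in~\cite{CGPU23}. Counters can have $\Theta(n)$ bits, and only rank and select need them.) Query bounds assume $\sigma\ge2$ and include an additive constant.

\section{Structure of Tight Strings}
\label{sec:structure}

We first express maximality through the positions where leftmost embeddings end. We then show that four numbers suffice to test it one character at a time.

\subsection{Modeling MCSs as Tight Strings}

Let $x(P)$ be the length of the shortest prefix of $X\$$ that contains $P$ as a subsequence, or $\infty$ if there is none. Define $y(P)$ likewise, and call $e(P)=(x(P),y(P))$ the \emph{end} of $P$. We have $x(\varepsilon)=0$ and $x(Pc)=\nx_X(c,x(P))$. In particular, if $P$ is nonempty and $x(P)$ is finite, then $X[x(P)]$ is the last character of $P$. Moreover,
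\begin{equation}\label{eq:mono}
P\sqsubseteq Q\ \Longrightarrow\ x(P)\le x(Q),
\qquad\quad
x(P)\le x(Q)\ \Longrightarrow\ x(PZ)\le x(QZ)\ \text{ for all } Z.
\end{equation}
The same facts hold for $y$.

\begin{lemma}[Splicing]\label{lem:splice}
Let $B$ be a common string, let $e(C)<e(B)$, and let $d$ be the last character of $B$. Then $e(CdZ)\le e(BZ)$ for every string $Z$.
\end{lemma}
\begin{proof}
The character $d$ occurs at position $x(B)>x(C)$, so $x(Cd)\le x(B)$. Likewise $y(Cd)\le y(B)$. Now append $Z$ and use~\eqref{eq:mono}.
\end{proof}

\begin{definition}
A common string $P$ is \emph{tight} if no $Q\sqsupset P$ has $e(Q)=e(P)$.
\end{definition}

\begin{lemma}\label{lem:tight}
Every prefix of a tight string is tight. A string $S$ over $\Sigma$ belongs to $\MCS(X,Y)$ if and only if $S\$$ is tight.
\end{lemma}
\begin{proof}
If $Q\sqsupset P$ and $e(Q)=e(P)$, then $QZ\sqsupset PZ$ and $e(QZ)=e(PZ)$. This proves the first claim. For the second, the common strings containing $\$$ are exactly the strings $R\$$ with $R\sqsubseteq X$ and $R\sqsubseteq Y$, and they all have the same end $(|X|+1,|Y|+1)$.
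\end{proof}

A tight string need not be a prefix of an MCS. For $X=\texttt{CAC}$ and $Y=\texttt{AC}$, the string \texttt{C} is tight, but the only MCS is \texttt{AC}.

\subsection{Swings and Their Update}

The \emph{top} and \emph{bottom swings} of a common string $P$ are
\[
t(P)=\min\{x(Q): Q\sqsupset P,\ y(Q)=y(P)\},\qquad
b(P)=\min\{y(Q): Q\sqsupset P,\ x(Q)=x(P)\}.
\]
They tell how far one must read in one string, with the other held fixed, before something can be inserted into $P$. We set $\ID(P)=\langle x(P),y(P),t(P),b(P)\rangle$. By~\eqref{eq:mono},
\begin{equation}\label{eq:test}
P\text{ is tight}\iff t(P)>x(P)\iff b(P)>y(P).
\end{equation}

For positions $l,m\ge0$ and $c\in\Sigma'$, write $l_c=\nx_X(c,l)$ and $m_c=\nx_Y(c,m)$, and let
\begin{align*}
g(l,m,c)&=\min\{l_d : d\in\Sigma',\ m_d<m_c\},\\
h(l,m,c)&=\min\{m_d : d\in\Sigma',\ l_d<l_c\}.
\end{align*}

\begin{lemma}[Update]\label{lem:update}
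Let $P$ be a common string with $\ID(P)=\langle l,m,t,b\rangle$, and let $c\in\Sigma'$. Then $e(Pc)=(l_c,m_c)$. If both coordinates are finite, then, with $g=g(l,m,c)$ and $h=h(l,m,c)$,
\[
t(Pc)=\begin{cases} l_c & \text{if } b<m_c,\\ \nx_X(c,\min\{t,g\}) & \text{otherwise,}\end{cases}
\qquad
b(Pc)=\begin{cases} m_c & \text{if } t<l_c,\\ \nx_Y(c,\min\{b,h\}) & \text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The claim on $e(Pc)$ is the recurrence for $x$ and $y$. By symmetry, it remains to compute $t(Pc)$. A string $Q\sqsupset Pc$ with $y(Q)=m_c$ has last character $c$, so $Q=Rc$ with $R\sqsupset P$ and $y(R)<m_c$. Conversely, each such $R$ has $m\le y(R)<m_c$, and so $y(Rc)=m_c$. Hence
\[
t(Pc)=\nx_X(c,\tau),\qquad\text{where }\ \tau=\min\{x(R): R\sqsupset P,\ y(R)<m_c\}.
\]
Every $R$ in this minimum has $e(R)\ge(l,m)$. One with $x(R)=l$ exists exactly when $b<m_c$, and then $\tau=l$.

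Suppose instead that $b\ge m_c$. The strings $R$ with $y(R)=m$ contribute $t$ to the minimum. Any other $R$ with finite $x(R)$ has $e(R)>e(P)$. Lemma~\ref{lem:splice} then gives a character $d$ with $(l_d,m_d)=e(Pd)\le e(R)$, so $x(R)\ge g$. Finally $g$, if finite, is attained by some $R=Pd$. Thus $\tau=\min\{t,g\}$.
\end{proof}

\section{Cubic-Size \MDAG}
\label{sec:dag}

We define \MDAG{} in Section~\ref{sec:def}, construct it in Section~\ref{sec:build}, and bound its size in Section~\ref{sec:size}. Section~\ref{sec:alphabet} contains the optional refinement.

\subsection{Defining \MDAG{} from Tight Strings}
\label{sec:def}

\begin{definition}
The graph $G=(V,E)$ has one node for each distinct value $\ID(P)$ with $P$ tight. It has an edge labeled $c$ from $\ID(P)$ to $\ID(Pc)$ whenever $Pc$ is tight. Its \emph{source} is $s=\ID(\varepsilon)=\langle0,0,\infty,\infty\rangle$, and its \emph{target} is $z=\langle|X|+1,|Y|+1,\infty,\infty\rangle$. We obtain \MDAG{} from $G$ by deleting the nodes that cannot reach $z$.
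\end{definition}

\begin{corollary}[Correctness]\label{cor:correct}
\MDAG{} is acyclic, and the edges leaving a node have distinct labels. Its $sz$-paths spell exactly the strings $S\$$ with $S\in\MCS(X,Y)$, each once.
\end{corollary}
\begin{proof}
The first coordinate increases along every edge. By Lemma~\ref{lem:update} and~\eqref{eq:test}, $\ID(P)$ and $c$ determine whether $Pc$ is tight and, if so, the value $\ID(Pc)$. Hence the labels leaving a node are distinct. Since prefixes of tight strings are tight, induction on $|P|$ shows that $P$ is spelled by a path of $G$ from $s$ exactly when it is tight, and that this path leads to $\ID(P)$. A tight string has $\ID$ equal to $z$ exactly when its last character is $\$$: both swings then exceed the last positions by~\eqref{eq:test}, so they are infinite. Lemma~\ref{lem:tight} completes the proof.
\end{proof}

The surviving nodes are $z$ and the $\ID$s of the prefixes of MCSs. Up to the numbering of positions, this is therefore the same graph as the \MDAG{} of~\cite{CGPU23}.

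\subsection{Direct Construction of \MDAG}
\label{sec:build}

\begin{enumerate}
\item Tabulate $\nx_X$ and $\nx_Y$. Then tabulate $g$ and $h$ straight from their definitions.
\item Explore $G$ from $s$, keeping the known nodes in a dictionary. At each node, try every $c\in\Sigma'$ in increasing order. Use Lemma~\ref{lem:update} and~\eqref{eq:test} to decide whether an edge labeled $c$ exists and to compute its head. Visit the head if it is new.
\item Search backwards from $z$, and delete the nodes not reached.
\end{enumerate}

\noindent\textbf{Complexity.}\quad
Step~1 fills $O(n^2\sigma)$ entries in $O(\sigma)$ time each, which is $O(n^3\sigma)$ in total because $\sigma\le2n$. Steps~2 and~3 take $O(|V|\sigma)$ time and dictionary operations. We show next that $|V|=O(n^3)$ and that the dictionary can be a plain array.

\subsection{Cubic Number of Nodes}
\label{sec:size}

Among tight strings with the same end, the two swings move in opposite directions.

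\begin{theorem}\label{thm:order}
Let $P\ne P'$ be tight strings with the same end $(l,m)$. Then, after possibly exchanging their names, $b(P)\le b(P')$ and $t(P)\ge t(P')$.
\end{theorem}
\begin{proof}
Write $P=AW$ and $P'=A'W$, where $W$ is their longest common suffix. By tightness, neither of $P,P'$ contains the other. So $A$ and $A'$ are nonempty and have different last characters, whence $x(A)\ne x(A')$ and $y(A)\ne y(A')$. Choose the names so that $x(A)<x(A')$. If also $y(A)<y(A')$, then Lemma~\ref{lem:splice} gives $e(AdW)\le e(A'W)=e(P)$ for some $d$, contradicting the tightness of $P$. Therefore
\[
x(A)<x(A')\qquad\text{and}\qquad y(A')<y(A).
\]
We deduce $b(P)\le b(P')$ from the first inequality. The same argument, with $X,Y$ exchanged and $P,P'$ exchanged, deduces $t(P')\le t(P)$ from the second.

We may assume that $b(P')$ is finite. Choose $Q\sqsupset P'$ with $e(Q)=(l,b(P'))$. Let $Z$ be the longest common suffix of $Q$ and $W$, write $Q=BZ$ and $W=UZ$, and put $C=AU$. Thus $P=CZ$. We check that $e(C)<e(B)$.
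\begin{itemize}
\item Cancelling $Z$ in $P'\sqsubset Q$ gives $A'U\sqsubset B$, so $x(C)\le x(A'U)\le x(B)$ by~\eqref{eq:mono}. If $U$ is empty, the first inequality is strict. Otherwise $C$ and $B$ have different last characters, by the choice of $Z$. In both cases $x(C)<x(B)$.
\item Since $P'$ is tight, $y(CZ)=m<b(P')=y(BZ)$. Hence $y(C)<y(B)$ by~\eqref{eq:mono}.
\end{itemize}
Lemma~\ref{lem:splice} now gives $e(CdZ)\le e(Q)=(l,b(P'))$ for some $d$. As $CdZ\sqsupset P$, we have $x(CdZ)=l$, and so $b(P)\le y(CdZ)\le b(P')$.
\end{proof}

\begin{corollary}\label{cor:cubic}
Encode $\infty$ as $n+2$. A node $\langle l,m,t,b\rangle$ of $G$ is determined by the triple $(l,m,t-b)$. Hence $O(n)$ nodes share any given $(l,m)$, and \MDAG{} has $O(n^3)$ nodes and can be built in $O(n^3\sigma)$ time and space.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:order}, two distinct nodes with the same $(l,m)$ can be named so that $t\ge t'$ and $b\le b'$. At least one inequality is strict, so $t-b>t'-b'$. The dictionary of Step~2 can thus be an array of $O(n^3)$ cells, indexed by $(l,m,t-b)$.
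\end{proof}

\begin{example}
Let $X=\texttt{ACGTCTAT}$ and $Y=\texttt{GCATCTGT}$. The strings \texttt{AT}, \texttt{CT}, \texttt{GT} are tight and have the same end $(4,4)$. Without the suffix $W=\texttt{T}$, their ends are $(1,3)$, $(2,2)$, $(3,1)$. Their swings $(t,b)$ are $(8,6)$, $(6,6)$, $(6,8)$, in the order given by the proof of Theorem~\ref{thm:order}. The differences $t-b$ are $2$, $0$, $-2$.
\end{example}

\subsection{Removing the Alphabet Factor}
\label{sec:alphabet}

Corollary~\ref{cor:cubic} already meets the bounds of~\cite{CGPU23}. The factor $\sigma$ can also be dropped, because few triples $(l,m,c)$ give rise to edges.

\begin{proposition}\label{prop:alphabet}
\MDAG{} has $O(n^3)$ edges and can be built in $O(n^3)$ time and space.
\end{proposition}
\begin{proof}
Call $(l,m,c)$ a \emph{move} if $l_c$ and $m_c$ are finite and one of the following holds:
\begin{itemize}
\item $(l,m)=(0,0)$;
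\item $X[l]=Y[m]=a$ for some $a$, and $l_a\ge l_c$ or $m_a\ge m_c$.
\end{itemize}
If $Pc$ is tight and $e(P)=(l,m)$, then $(l,m,c)$ is a move. Otherwise $P$ is nonempty and its last character $a$ has $l<l_a<l_c$ and $m<m_a<m_c$, which gives $e(Pac)=e(Pc)$.

A move of the second kind with $l_a\ge l_c$ is determined by the pair $(l_c,m)$. Indeed, $c=X[l_c]$, $a=Y[m]$, and $l$ is the last occurrence of $a$ before $l_c$. Symmetrically, one with $m_a\ge m_c$ is determined by $(l,m_c)$. So there are $O(n^2)$ moves.

List the moves of each $(l,m)$, in order of $c$, by testing every triple in constant time. Compute $g$ and $h$ for moves only. Both tasks take $O(n^2\sigma)=O(n^3)$ time. In Step~2, try only the listed moves. Each of them is tried at $O(n)$ nodes, by Corollary~\ref{cor:cubic}.
\end{proof}

\section{Efficient Queries on \MDAG}
\label{sec:ops}

Each node keeps its outgoing edges in an array sorted by label. Let $\jump(u)$ be the first node of out-degree different from $1$ that is met when walking from $u$, possibly $u$ itself. The \emph{compact} \MDAG{} consists of $s$ and the nodes of out-degree different from $1$. Each edge $(u,v)$ leaving one of these nodes becomes a compact edge from $u$ to $\jump(v)$, labeled by the string spelled along the way. We keep the uncompacted graph and store this label as a pointer to $(u,v)$, so each compact edge takes constant space.

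We also store the number $p(u)$ of $uz$-paths. Thus $p(z)=1$, and any other $p(u)$ is the sum of $p(v)$ over the edges $(u,v)$. For an edge $f$ leaving $u$, let $r(f)$ be the part of this sum that comes from edges with labels smaller than that of $f$. One pass in reverse topological order computes $\jump$, $p$, and $r$ in time linear in the size of \MDAG.

\subsection{CAT Enumeration}
\label{sec:cat}

To list the $uz$-paths, go to $\jump(u)$ and recursively follow all compact edges in label order, without marking visited nodes. The stack of compact edges represents the current string, and each push or pop takes constant time. Every node reaches $z$, so the leaves of the recursion tree are the $uz$-paths, in lexicographic order. Every internal node of the tree has at least two children. The tree thus has fewer than $2p(u)$ nodes, and the total time is $O(p(u))$.

\subsection{Prefix Search, Rank, and Select}

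These operations walk in the uncompacted graph, with one binary search among at most $\sigma+1$ edges per character.

To \emph{search} for a prefix $P$, follow $P$ from $s$. If an edge is missing, no MCS starts with $P$. Otherwise, enumerate from the node reached, as in Section~\ref{sec:cat}.

To \emph{rank} $S$, follow $S\$$ from $s$ and return $1$ plus the sum of $r(f)$ over the traversed edges. This is correct because $r(f)$ counts the lexicographically smaller $sz$-paths that first leave the path of $S\$$ at the tail of $f$.

To \emph{select} the $i$th string, start at $s$ with $k=i-1$. At each node, take the last edge $f$ with $r(f)\le k$, and subtract $r(f)$ from $k$. This keeps $0\le k<p(u)$ at the current node $u$. The walk therefore reaches $z$ with $k=0$, having spelled the string of rank $i$ followed by $\$$.

Together with Corollaries~\ref{cor:correct} and~\ref{cor:cubic}, this proves the main theorem of~\cite{CGPU23} with a smaller construction time.

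\begin{theorem}\label{thm:main}
For strings $X$ and $Y$ of length at most $n$ over an alphabet of size $\sigma$, the compact \MDAG{} represents $\MCS(X,Y)$ and can be built in $O(n^3\sigma)$ time and space. With Proposition~\ref{prop:alphabet}, both bounds become $O(n^3)$. The structure answers the following queries, where the order is lexicographic.
\begin{itemize}
\item Given $P$, list in order the $\occ$ MCSs that start with $P$, in $O(|P|\log\sigma+\occ)$ time.
\item Given $1\le i\le|\MCS(X,Y)|$, return the $i$th MCS $S$, in $O(|S|\log\sigma)$ time.
\item Given $S\in\MCS(X,Y)$, return its rank, in $O(|S|\log\sigma)$ time.
\item List all MCSs in order, in $O(|\MCS(X,Y)|)$ time, that is, in Constant Amortized Time.
\end{itemize}
\end{theorem}

\section{Conclusions}

The DAG of Conte, Grossi, Punzi, and Uno can be built and analyzed without knowing in advance which strings extend to an MCS. It is the trimmed automaton of the tight strings, and splicing gives both its transitions and its cubic size. The resulting $O(n^3)$ bounds match those of the nondeterministic graph of Hirota and Sakai, while keeping the lexicographic operations that determinism provides.

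\end{document}
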